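# On the Murray–Ghahramani Conjecture and the Price of Exact MCMC with Doubly-Intractable Likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A posterior is doubly-intractable when the likelihood contains a normalising term that cannot be computed. Murray and Ghahramani conjectured in 2004 that, for general undirected models, no tractable Markov chain Monte Carlo (MCMC) scheme has such a posterior as its equilibrium distribution. We prove the conjecture in two precise forms, for Boltzmann machines with Gaussian priors, assuming that the polynomial hierarchy does not collapse. Nothing is assumed about mixing times or variances. The result also covers signed schemes such as Russian Roulette, unless their average sign falls below $\exp(-n^{2-\epsilon})$ for a model with $n$ variables. Doubly-intractable inference is further shown to lie at the second level of the hierarchy, one level above the problems treated by ordinary MCMC.

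We then locate the boundary of what is possible. When the parameter has fixed dimension, we construct an exact, sign-free sampler of polynomial expected cost which needs no perfect sampling and no bound on any mixing time. For black-box schemes we prove unconditionally that bounded dimension is also necessary. Finally, for schemes built from importance samples, the least number of auxiliary data sets compatible with exactness and positivity is the Shtarkov sum of the model, minus one.

## 1. Introduction

A long-standing question in Bayesian computation is whether MCMC can be made exact, at reasonable cost, for models with an intractable normalising term. Let data $y$ have density $p(y|\theta)=f(y;\theta)/\mathcal Z(\theta)$, where $f$ is easy to evaluate and $\mathcal Z(\theta)=\sum_x f(x;\theta)$ is not. Under a prior $\pi(\theta)$ the posterior is

$$
\pi(\theta|y)\propto \frac{g(\theta)}{\mathcal Z(\theta)},\qquad g(\theta)=\pi(\theta)f(y;\theta).
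\tag{1.1}
$$

For $N$ independent observations, $\mathcal Z$ is replaced by $\mathcal Z^N$ and $f(y;\theta)$ by the corresponding product. A Metropolis–Hastings chain with proposal $q$ requires the ratio

$$
\frac{g(\theta')q(\theta|\theta')}{g(\theta)q(\theta'|\theta)}\times\frac{\mathcal Z(\theta)}{\mathcal Z(\theta')},
\tag{1.2}
$$

whose second factor is unavailable. Such posteriors are called *doubly-intractable*. We call a distribution *singly-intractable* if its density can be evaluated up to one constant.

Murray and Ghahramani (2004) conjectured that "for general undirected models, there are no tractable MCMC (Markov Chain Monte Carlo) schemes giving the correct equilibrium distribution over parameters." Murray, Ghahramani and MacKay (2006) reaffirmed the conjecture when introducing the Exchange algorithm. Lyne et al. (2015) sought a general exact method and obtained one at the expense of negative likelihood estimates. To our knowledge the conjecture has remained open.

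The NP-hardness of approximating $\mathcal Z$ does not settle it. The Metropolis algorithm has cheap steps and the correct equilibrium for every spin glass, although spin glasses are NP-hard to sample; the hardness appears only as slow mixing. The question is whether the difficulty in (1.1) can likewise be confined to the mixing time. Our answers are as follows.

1. **In general it cannot.** Unless the polynomial hierarchy collapses, the posterior of a Boltzmann machine is not the marginal of any tractable extended target. Nor is it the equilibrium of a reversible chain whose states are joined by short paths of non-negligibly accepted moves (Theorem 3.1). Approximating posterior probabilities is equivalent to the second level of the hierarchy (Theorem 3.2).
2. **In fixed dimension it can**, even when $\mathcal Z$ is NP-hard to approximate (Theorem 4.1). For black-box schemes, bounded dimension is the exact threshold (Theorem 5.1).
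3. **The price is the Shtarkov sum** $S=\sum_x\sup_\theta p(x|\theta)$. The optimal sign-free importance scheme carries $S-1$ auxiliary data sets on average (Theorem 6.1).

Section 2 reviews existing methods and fixes the definitions. Section 3 treats the conjecture, Section 4 gives the exact sampler, and Sections 5 and 6 contain the unconditional bounds. Section 7 discusses the scope of the results. Longer proofs are in the appendices.

## 2. Exact Inference for Doubly-Intractable Distributions

### 2.1 Existing methods

The methods of Møller et al. (2006) and Murray, Ghahramani and MacKay (2006) cancel the unknown ratio in (1.2) by means of a perfect sample from the likelihood. Göbel et al. (2024) showed that a known spectral gap suffices to build a perfect sampler, but such a bound is rarely available. Adams, Murray and MacKay (2009), Walker (2011) and Rao, Lin and Dunson (2016) instead expand $1/\mathcal Z$ as a geometric series of latent variables. This needs an upper bound on $f$, and a loose bound produces a very large number of latent variables.

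Lyne et al. (2015) truncate such series by Russian Roulette within a pseudo-marginal chain (Andrieu and Roberts, 2009), and correct for negative estimates by recording their signs. Chen, Chakraborty and Bhadra (2026) develop this approach for graphical models. Other algorithms adapt as they run (Atchadé, Lartillot and Robert, 2013; Liang et al., 2016), or accept a bias in return for precomputation on a grid (Boland, Friel and Maire, 2018). Haran, Kang and Park (2026) give a recent survey.

### 2.2 Known obstructions

Jacob and Thiery (2015) showed that no nonconstant function of a mean has a nonnegative unbiased estimator built from arbitrary real-valued unbiased estimates. This does not exclude methods for finite models, where the estimates are bounded. Nor does it exclude estimators of $C/\mathcal Z(\theta)$ with an unknown constant $C$, which is all that MCMC requires.

The NP-hardness results for the sign problem (Troyer and Wiese, 2005) and for parameter estimation (Bresler, Gamarnik and Shah, 2014; Montanari, 2015) concern the time needed to reach an answer, rather than the existence of a correct chain. Nearer in spirit are the study of closure properties of counting functions by Ogiwara and Hemachandra (1993), and the work of Reinhart and De les Coves (2026). The latter show that deep Boltzmann machines have marginals approximately proportional to hard partition functions. Our concern is the reciprocal.

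### 2.3 Auxiliary variable schemes

A *scheme* is an absolutely integrable real function $w(\theta,u)$, where $u$ ranges over a countable set. The chain targets $\check\pi\propto|w|$ and records the sign $\sigma$ of $w$. Its *average sign* is $r=\check\pi(\sigma)$, and its sign-corrected estimate of $\pi(A|y)$ converges to $\check\pi(\sigma\mathbf 1_A)/r$. The scheme is *exact* if

$$
\sum_u w(\theta,u)=C\,\pi(\theta|y)\quad\text{for every }\theta,
\tag{2.1}
$$

for some $C>0$, which need not be known. Data augmentation and tempering have this form. So does any pseudo-marginal algorithm, with $u$ the random bits consumed by the estimator. In particular Russian Roulette is included, whichever method supplies its estimates of $\mathcal Z$.

The *cost* $c(\theta,u)$ is the time a program takes to read $(\theta,u)$ and write $w(\theta,u)$ as a rational number. Our complexity bounds tolerate errors much larger than rounding errors, while our constructions are stated, as usual, in real arithmetic. Cost is measured under $\check\pi$, since a chain cannot reach equilibrium without computing the weights of the states that carry it.

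For a positive integer $T$, call a scheme *$T$-efficient* if

$$
\check\pi(c)\le T,\qquad r\ge \frac1T,\qquad
\left|\frac{\check\pi(\sigma\mathbf 1_A)}{r}-\pi(A|y)\right|\le\frac14\quad\text{for all }A.
\tag{2.2}
$$

This is a weak requirement. It allows a large bias and says nothing about mixing.

### 2.4 Chains without a tractable density

The Exchange algorithm and Bernoulli factory methods (Gonçalves, Łatuszyński and Roberts, 2017) never evaluate a target density, so they need a separate definition. Consider a chain on a countable set of states $z=(\theta,u)$ with equilibrium $\bar\pi$. Suppose that it mixes or cycles through kernels $P_\ell$, each in detailed balance with $\bar\pi$, and that

$$
P_\ell(z,z')=q_\ell(z,z')\,\alpha_\ell(z,z'),\qquad z\ne z'.
\tag{2.3}
$$

Here $q_\ell$ is a rational number computable in time $T$, and $\alpha_\ell$ is the success probability of a coin that can be tossed in expected time $T$. An explicit acceptance probability may be placed in $q_\ell$.

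Call the move from $z$ to $z'$ *open* if $\ell,z,z'$ have at most $T$ bits and, in both directions, $q_\ell>0$ and $\alpha_\ell\ge1/T$. For example, the single-site Metropolis chain for a spin glass on $n$ sites joins any two states by at most $n$ open moves, however slowly it mixes.

## 3. The Murray–Ghahramani Conjecture

### 3.1 Boltzmann machines

We use the model of Murray and Ghahramani (2004),

$$
f(x;\theta)=\exp\Big(\sum_{i<j}\theta_{ij}x_ix_j\Big),\qquad x\in\{0,1\}^n .
$$

Fix a rational $\beta>0$ and $\epsilon\in(0,1)$, and set

$$
\Theta_n=\{-\beta,0,\beta\}^{\binom n2},\qquad \eta=\exp(-n^{2-\epsilon}).
$$

For each $n$, fix any one data set of $N\ge1$ observations, with $N$ polynomially bounded. We assume only that the prior density is positive on $\Theta_n$ and can be computed there, to within a factor of two, in polynomial time. Independent centred Gaussian priors qualify. The programs below may be given polynomially many bits of tuning information for each $n$, obtained by any means.

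**Theorem 3.1.** *Unless the polynomial hierarchy collapses, there is no polynomial $T=T(n)$ for which either of the following exists for all large $n$.*

*(a) A scheme $w$ and a constant $C>0$ such that, for every $\theta\in\Theta_n$,*

$$
\eta\le\frac{\sum_u w(\theta,u)}{C\,\pi(\theta|y)}\le\frac1\eta,\qquad
\check\pi(\sigma\,|\,\theta)\ge\eta,\qquad
\check\pi(c\le T\,|\,\theta)\ge\eta .
$$

*(b) A chain of the form (2.3) whose equilibrium $\theta$-marginal is proportional to $\pi(\theta|y)$ on $\Theta_n$, together with a state $z_0$ with $\bar\pi(z_0)>0$, such that for every $\theta\in\Theta_n$ the states reachable from $z_0$ by at most $T$ open moves have probability at least $\eta$ under $\bar\pi(\cdot|\theta)$.*

The proof, in Appendix A, rests on an asymmetry. A sum of nonnegative tractable terms has short certificates that it is large. A tractable scheme would express $1/\mathcal Z$ as such a sum, and would therefore certify that $\mathcal Z$ is small. This in turn would certify that a graph has no large independent set.

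Under the same assumption, part (a) shows that $1/\mathcal Z(\theta)$ has no nonnegative unbiased estimator running in polynomial time, whatever its variance and even up to an unknown constant. For $\mathcal Z(\theta)$ itself, one importance sample provides such an estimator. Part (a) also shows that the sign problem met by Lyne et al. (2015) is inherent: every exact scheme of polynomial cost has average sign below $\exp(-n^{2-\epsilon})$ at some parameter values.

For $N=1$ the exponent $2$ cannot be improved. Simply ignoring $\mathcal Z$ satisfies (a) with $\eta=\exp(-\beta n^2/2)$.

**Remark 3.1.** The conjecture was stated informally, and some condition such as openness is needed to make it true. On a finite grid, propose $\theta'$ symmetrically, draw $x$ uniformly, and accept with probability $\delta g(\theta')f(x;\theta)$, for a small enough constant $\delta$. The equilibrium flow from $\theta$ to $\theta'$ is proportional to $g(\theta)g(\theta')$, so the chain is exact. Its steps are cheap, but its acceptance probabilities are in general exponentially small. Part (b) shows that this defect cannot be removed.

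### 3.2 The second level of the hierarchy

Theorem 3.1 requires tractability at each point of $\Theta_n$, including points of small posterior probability. With a discrete prior this requirement can be dropped, and the complexity of the problem can be identified. Recall that $\Sigma_2^p$ is the class of problems of the form "does there exist $z$ such that, for all $v$, a polynomial-time predicate holds?"

**Theorem 3.2.** *Consider fully observed Boltzmann machines with known couplings, two observations, and independent two-point priors on the unknown biases.*

*(a) It is $\Sigma_2^p$-hard to decide whether a given bias takes its lower value with posterior probability above $0.9$ or below $0.1$.*

*(b) Conversely, let $\theta$ and $x$ be bit strings of polynomial length, and let the prior and $f$ be positive rationals computable in polynomial time. The posterior probability of any polynomial-time decidable event can be approximated, to inverse-polynomial error, in randomised polynomial time with a $\Sigma_2^p$ oracle.*

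*(c) Unless the polynomial hierarchy collapses, no scheme is $T$-efficient for all the models in (a) with $T$ polynomial in their size.*

The proof is in Appendix B. Singly-intractable distributions can be sampled with an NP oracle (Jerrum, Valiant and Vazirani, 1986). Double intractability therefore adds exactly one level. The extra quantifier arises because the posterior searches for a parameter at which *all* configurations have small weight.

## 4. An Exact Scheme in Fixed Dimension

Ising, Potts and exponential random graph models often have only a few parameters. We now show that the obstruction then disappears.

Let the whole data set be a point of a space $\mathcal X$ with at most $2^n$ elements, which we can enumerate. Let $\Theta=[-1,1]^d$, with an arbitrary prior, and suppose that for some $B\ge1$

$$
|\log f(x;\theta)-\log f(x;\theta')|\le B\|\theta-\theta'\|_\infty\quad\text{for all }x,\theta,\theta'.
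\tag{4.1}
$$

In the models just named, $B$ is polynomial in $n$.

The construction combines three known ideas. Murray, Ghahramani and MacKay (2006, Section 4) observed that for a *finite* parameter space one may keep a replica of the data at every parameter value but the current one. We pass to a continuum using the geometric series of Booth (2007) and Lyne et al. (2015). We close that series by an exponentially rare enumeration, a device used for perfect sampling by Göbel et al. (2024). Here it will require no bound on a mixing time.

### 4.1 The extended target

Divide $\Theta$ into $J=\lceil3B\rceil^d$ equal cubes with centres $\theta_1,\dots,\theta_J$. Write $f_l=f(\cdot;\theta_l)$, $\mathcal Z_l=\mathcal Z(\theta_l)$ and $p_l=f_l/\mathcal Z_l$. For $\theta$ in cube $j$, define

$$
\phi_\theta(x)=\frac{f(x;\theta)}{\sqrt2\,f_j(x)},\qquad
a(\theta)=\sum_xp_j(x)\phi_\theta(x)=\frac{\mathcal Z(\theta)}{\sqrt2\,\mathcal Z_j}.
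$$

Both lie in $[1/2,1]$, by (4.1) and the inequality $1/3<\frac12\log2$.

The auxiliary variable $u$ has $R=(n+1)J$ coordinates:

- replicas $x_{l,1},\dots,x_{l,n}\in\mathcal X$ for every cube $l$;
- one further replica $\xi_l\in\mathcal X$ for every cube $l\ne j$;
- a bit $b$, with reference law $\rho(1)=2^{-n}=1-\rho(0)$.

Set

$$
V(\theta,u)=\sum_{k=0}^n\prod_{i=1}^k\{1-\phi_\theta(x_{j,i})\}
+b\,2^n\,\frac{\{1-a(\theta)\}^{n+1}}{a(\theta)},
$$

$$
w(\theta,u)=g(\theta)\,V(\theta,u)\,\rho(b)\prod_{l\ne j}f_l(\xi_l)\prod_{l=1}^J\prod_{i=1}^nf_l(x_{l,i}).
\tag{4.2}
$$

The first term of $V$ lies in $[1,2]$ and the second in $[0,1]$, so $1\le V\le3$. The intractable quantity $a(\theta)$ is needed only when $b=1$, and is then found by enumeration.

Let $\nu_\theta$ be the law under which the replicas are independent draws from their respective $p_l$ and, independently, $b\sim\rho$. Then

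$$
\nu_\theta(V)=\sum_{k=0}^n(1-a)^k+\frac{(1-a)^{n+1}}a=\frac1{a(\theta)},
$$

and hence

$$
\sum_uw(\theta,u)=g(\theta)\,\frac{\prod_l\mathcal Z_l^{\,n+1}}{\mathcal Z_j}\cdot\frac{\sqrt2\,\mathcal Z_j}{\mathcal Z(\theta)}
=\sqrt2\prod_l\mathcal Z_l^{\,n+1}\cdot\frac{g(\theta)}{\mathcal Z(\theta)}.
\tag{4.3}
$$

The unknown prefactor does not depend on $\theta$, so the scheme is exact.

### 4.2 The sampler

Let $P_l$ be any kernel reversible for $p_l$, such as a random-scan Gibbs update. Let $q$ be a proposal with $\|\theta'-\theta\|_\infty\le1/B$. Each iteration makes one of two moves with equal probability, where $V'$ denotes the value of $V$ at the proposed state.

1. *Replica move.* Choose one of the $R$ coordinates of $u$ uniformly. Propose a new value from the appropriate $P_l$, or from $\rho$ if the coordinate is $b$. Accept with probability $\min\{1,V'/V\}$.
2. *Parameter move.* Propose $\theta'\sim q(\cdot|\theta)$, lying in cube $j'$, and $b'\sim\rho$. If $j'\ne j$, transfer the replica $\xi=\xi_{j'}$ to cube $j$. Accept with probability

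$$
\min\left\{1,\ \frac{g(\theta')q(\theta|\theta')}{g(\theta)q(\theta'|\theta)}\cdot\frac{f_j(\xi)}{f_{j'}(\xi)}\cdot\frac{V'}V\right\},
\tag{4.4}
$$

where the middle factor is omitted if $j'=j$.

The second term of $V$ is stored with the current state.

**Theorem 4.1.** *The scheme (4.2) is nonnegative and exact. For every $\theta$, computing $w$ takes $O(R)$ evaluations of $f$ on average under $\check\pi(\cdot|\theta)$.*

*The sampler is reversible for $\check\pi$. From any state, an iteration uses at most one step of one $P_l$ and an expected $O(n)$ evaluations of $f$.*

*If each $P_l$ has spectral gap at least $\gamma\in(0,1]$, and the ideal chain based on (1.2) has gap at least $\gamma_0\in(0,1]$, then the sampler has gap at least*

$$
\frac{\gamma\gamma_0}{800R}.
$$

The proof is completed in Appendix C. The algorithm uses neither $\gamma$ nor $\gamma_0$. As in ordinary MCMC, poor inner kernels slow convergence but leave the equilibrium unchanged. For fixed $d$ and polynomial $B$, the analogue of Theorem 3.1(a) therefore fails.

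## 5. The Limits of Black-Box Schemes

The number of replicas in Section 4 grows like $B^d$. We show that an exponent proportional to $d$ is unavoidable, with no complexity assumption.

Consider exponential families $\log f(x;\theta)=s_0(x)+\theta\cdot s(x)$ on $\{0,1\}^n$, with one observation. A *black-box* scheme learns about the model by querying $(s_0(x),s(x))$ at adaptively chosen points $x$. Its cost is the number of queries, and all other computation is free. Estimators that use annealed importance sampling or Sequential Monte Carlo with Metropolis or Gibbs moves are of this kind, as is (4.2).

**Theorem 5.1.** *The following hold for all sufficiently large $n$.*

*(a) Suppose that $h=\lfloor(B/(8dn))^{1/2}\rfloor\ge1$. There is a prior on $[-1,1]^d$ for which any black-box scheme that is $T$-efficient for all models with $\|s(x)\|_1\le B$ satisfies*

$$
100\,nT^2\ge\min\{h^d,\lfloor2^{n/5}\rfloor\}.
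$$

*(b) Let $n=5d$ and let the prior be $\mathcal N(0,I_d)$. Any black-box scheme that is $T$-efficient for all models with $\|s(x)\|_1\le50d$ satisfies $T\ge e^{d/17}$.*

Take $B=n^2$ and apply (a) to $\min\{d,\lfloor\sqrt n\rfloor\}$ of the coordinates. Together with Theorem 4.1, this shows that *polynomially efficient black-box schemes exist for all priors if and only if $d$ is bounded*. Part (b) gives an exponential bound even for strongly log-concave posteriors, with cost averaged over the equilibrium and a bias of $1/4$ allowed.

The proof is in Appendix D. It shows that a few heavily replicated types of configuration can absorb nearly all the queries made under the extended target, so that the remaining types go unnoticed. Related effects underlie oracle separations between Arthur–Merlin and counting classes (Vereshchagin, 1992; Böhler, Glaßer and Meister, 2006).

## 6. The Price of Exactness

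The bounds so far concern the worst model in a class. For schemes built from importance samples, there is a sharp answer for each model. Let $\mathcal X$ be finite, let $f>0$, and put

$$
S=\sum_x\sup_\theta p(x|\theta).
$$

This is the sum introduced by Shtarkov (1987), whose logarithm is the minimax regret of the model in universal coding. For regular compact $d$-dimensional families it is of order $N^{d/2}$ in the number $N$ of observations (Rissanen, 1996).

An *importance scheme* has a positive reference distribution $m$ on $\mathcal X$. Its auxiliary variable includes a variable number $k$ of points $x_1,\dots,x_k$, and

$$
w(\theta,u)=g(\theta)\,\omega(\theta,u)\prod_{i=1}^km(x_i).
$$

For any measure $m'$, write $\mathcal Z(\theta;m')=\sum_xm'(x)f(x;\theta)/m(x)$, so that $\mathcal Z(\theta;m)=\mathcal Z(\theta)$. The scheme is *valid within $t>0$* if, for every probability $m'$ with $|\log(m'/m)|\le t$,

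$$
\sum_u\omega(\theta,u)\prod_{i=1}^km'(x_i)=\frac{C(m')}{\mathcal Z(\theta;m')}\quad\text{for all }\theta,
\tag{6.1}
$$

with absolute convergence and $C(m')>0$. This says that the scheme stays correct when the law of the importance weights is perturbed. Thus its validity does not rest on prior knowledge of $\mathcal Z$. The geometric series constructions of Section 2.1, with importance sampling estimates, have this property.

Let $k_t$ be the supremum of the mean of $k$, and $r_t$ the infimum of the average sign. Both are taken under the extended target given $\theta$, over all $\theta$ and all $m'$ as above.

**Theorem 6.1.** *(a) Every nonnegative importance scheme valid within $t$ satisfies*

$$
k_t+1\ge \frac{1-e^{-t}}t\,S.
$$

*(b) There is a nonnegative importance scheme, valid within every $t$, with $k_t+1\le e^tS$. Hence the optimal value of $\lim_{t\downarrow0}k_t$ is exactly $S-1$.*

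*(c) Suppose that $\mathcal X$ has a partition $A_1,\dots,A_J$ with $p(A_i|\theta_i)\ge1-e^{-t}$ for some $\theta_1,\dots,\theta_J$. Every signed importance scheme valid within $t$ and with $r_t\ge2e^{-t/2}$ satisfies $k_t+1\ge J/2$.*

*Proof.* Take any partition $A_1,\dots,A_J$ and parameters $\theta_1,\dots,\theta_J$, and let $p_i=p(A_i|\theta_i)$. Let $\mu_i$ be $m$ multiplied by $e^t$ on $A_1\cup\dots\cup A_i$. Let $M_i$ be its total mass and put $m_i=\mu_i/M_i$. Every $m_i$ is admissible in (6.1). Moreover $m_J=m_0=m$, while $M_J/M_0=e^t$.

Let $W(\theta;m')$ be the sum in (6.1) with $|\omega|$ in place of $\omega$. Since $m_i/m_{i-1}\ge M_{i-1}/M_i$, Jensen's inequality gives

$$
\frac{W(\theta_i;m_i)}{W(\theta_i;m_{i-1})}\ge\left(\frac{M_{i-1}}{M_i}\right)^{k_t}.
$$

By (6.1), the left-hand side is at most

$$
\frac1{r_t}\cdot\frac{C(m_i)}{C(m_{i-1})}\cdot\frac{M_i}{M_{i-1}}\cdot\frac{\mathcal Z(\theta_i;\mu_{i-1})}{\mathcal Z(\theta_i;\mu_i)}.
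$$

The set $A_i$ contributes a fraction at least $p_i$ of $\mathcal Z(\theta_i;\mu_i)$, so the last factor is at most $1-(1-e^{-t})p_i$. On multiplying over $i$, the unknown constants cancel around the cycle, leaving

$$
(k_t+1)\,t\ \ge\ -\sum_{i=1}^J\log\{1-(1-e^{-t})p_i\}-J\log(1/r_t).
\tag{6.2}
$$

For (a), we have $r_t=1$. Take the $A_i$ to be singletons, choose each $\theta_i$ to bring $p_i$ arbitrarily close to its supremum, and use $-\log(1-v)\ge v$. For (c), each term in braces is at most $2e^{-t}$, so the right-hand side of (6.2) is at least $Jt/2$.

For (b), take an approximation $\widetilde{\mathcal Z}$ and set

$$
F(x)=\sup_\theta \frac{f(x;\theta)}{\widetilde{\mathcal Z}(\theta)},\qquad
m=\frac F{\sum_x F(x)},\qquad
a_\theta(x)=\frac{f(x;\theta)}{\widetilde{\mathcal Z}(\theta)F(x)}\in(0,1].
$$

Use the geometric augmentation $\omega=\widetilde{\mathcal Z}(\theta)^{-1}\prod_{i\le k}\{1-a_\theta(x_i)\}$, $k\ge0$. Summing the series gives (6.1) with $C=\sum_xF(x)$. The mean of $k+1$ is $1/m'(a_\theta)$, which is at most $e^tC\widetilde{\mathcal Z}(\theta)/\mathcal Z(\theta)$. For $\widetilde{\mathcal Z}=\mathcal Z$ this equals $e^tS$. ∎

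The optimal scheme is therefore the rejection augmentation of Rao, Lin and Dunson (2016), with the normalised maximum likelihood distribution as its reference. That reference may itself be hard to sample. If $\widetilde{\mathcal Z}$ is accurate only to a factor $\kappa$, exactness is kept and the bound in (b) increases by at most $\kappa^2$. Part (c) shows that signed schemes still need about one replica for each well-separated parameter value.

## 7. Discussion and Conclusion

The search for a general exact method for doubly-intractable posteriors can be read as an attempt to make them singly-intractable by adding auxiliary variables. We have shown that this is impossible at polynomial cost in general, and possible for models with a fixed number of parameters. A tractable method for high-dimensional models must therefore use special structure, such as a guarantee of rapid mixing, or give up exactness.

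The results have limits. Theorem 3.1 concerns two formalisations of an informal conjecture, and it is a worst-case statement that leaves room for useful methods on particular models. For explicitly given Boltzmann machines with Gaussian priors, we have not ruled out schemes that are tractable only on average under the posterior. Theorem 3.2 does so for discrete priors, and Theorem 5.1(b) does so for Gaussian priors in the black-box setting.

The sampler of Section 4 has polynomial cost but a large number of replicas, and we have not tested it numerically. Theorem 6.1 suggests that a grid adapted to the statistical resolution of the model could be much smaller.

## Appendix A: Certifying a Reciprocal

We use three standard facts; see also Arora and Barak (2009).

- **(F1)** Suppose that membership of sets $\mathcal A_\theta$, consisting of strings of polynomial length, is decided by nondeterministic circuits of polynomial size. Then there are such circuits which accept $(\theta,K)$ when $|\mathcal A_\theta|\ge K$ and reject it when $|\mathcal A_\theta|\le K/2$. This is the protocol of Goldwasser and Sipser (1986), with its random bits fixed as advice.
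- **(F2)** A sum of nonnegative polynomial-time computable rationals, indexed by strings of polynomial length, can be approximated to inverse-polynomial relative error in randomised polynomial time with an NP oracle. The failure probability can be made exponentially small, and the statement holds relative to any oracle (Stockmeyer, 1985).
- **(F3)** The polynomial hierarchy collapses if $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ (Yap, 1983). It also collapses if $\Sigma_2^p\subseteq\mathrm{BPP}^{\mathrm{NP}}$, by the relativised form of a theorem of Zachos (1988).

**Proposition A.1.** *In the setting of Section 3.1, let circuits of polynomial size compute rationals $U(\theta,u,\chi)\ge0$, where $u$ and $\chi$ are strings of polynomially bounded length. Put*

$$
v(\theta,u)=\max_\chi U(\theta,u,\chi),\qquad W(\theta)=\sum_uv(\theta,u).
$$

*Suppose that for all large $n$ there is a constant $C>0$ with*

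$$
\eta^2\le\frac{W(\theta)\mathcal Z(\theta)^N}{C\,g(\theta)}\le\eta^{-2},\qquad\theta\in\Theta_n.
\tag{A.1}
$$

*Then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

*Proof.* There is a polynomial $P$ such that the nonzero values of $v$ lie in $[2^{-P},2^P]$. Define

$$
\mathcal A_\theta=\{(u,j):j\text{ an integer},\ 1\le j\le2^Pv(\theta,u)\}.
$$

Membership is certified by $\chi$, and $2^{P-1}W(\theta)\le|\mathcal A_\theta|\le2^PW(\theta)$. Taking $\theta=0$ in (A.1) shows that $|\log C|$ is polynomially bounded. We may therefore supply $C$, to within a factor of two, as advice along with the data.

Let $G$ be a graph on $m$ vertices, with independence number $\iota(G)$. Given $k\le m$, deciding whether $\iota(G)<k$ is coNP-complete. Fix an integer $\kappa\ge2/\epsilon$ and put $L=m^\kappa$ and $n=mL$. Replace each vertex by a block of $L$ units. Define $\theta_G\in\Theta_n$ to have coupling $\beta$ within blocks, $-\beta$ between blocks of adjacent vertices, and $0$ elsewhere.

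If $k_i$ units of block $i$ equal one, then

$$
\log f(x;\theta_G)=\beta\Big\{\sum_i\binom{k_i}2-\sum_{\{i,j\}\in E(G)}k_ik_j\Big\}.
$$

This is convex in each $k_i$, so it has a maximiser with all $k_i\in\{0,L\}$. If two adjacent blocks are full, emptying one loses $\beta\binom L2$ and gains at least $\beta L^2$. The maximum is therefore $\Delta\,\iota(G)$, where $\Delta=\beta\binom L2$. Hence

$$
\Delta\,\iota(G)\le\log\mathcal Z(\theta_G)\le\Delta\,\iota(G)+n.
$$

Our choice of $\kappa$ ensures that $\Delta/n^{2-\epsilon}\to\infty$.

Put $K=2^PC\,g(\theta_G)\,e^{-N\Delta(k-1/2)}$, which can be computed to within a constant factor. By (A.1),

$$
\iota(G)<k\ \Longrightarrow\ \frac{|\mathcal A_{\theta_G}|}K\ge\tfrac12\eta^2e^{N(\Delta/2-n)}\to\infty,
$$

$$
\iota(G)\ge k\ \Longrightarrow\ \frac{|\mathcal A_{\theta_G}|}K\le\eta^{-2}e^{-N\Delta/2}\to0.
$$

By (F1), nondeterministic circuits of polynomial size decide whether $\iota(G)<k$. ∎

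*Proof of Theorem 3.1(a).* Let $U=|w(\theta,u)|$ if the program halts within $T$ steps, and $U=0$ otherwise. The first two hypotheses place $\sum_u|w|$ between $\eta$ and $\eta^{-2}$ times $C\pi(\theta|y)$. The third says that $W(\theta)$ retains at least a fraction $\eta$ of this sum. So (A.1) holds after redefining $C$, and (F3) applies. ∎

*Proof of Theorem 3.1(b).* We first fix estimates of the coin probabilities. Abandoning a toss after $200T^3$ steps changes its success probability by at most $1/(200T^2)$. By Hoeffding's inequality, polynomially many truncated tosses estimate $\alpha_\ell(z,z')$ to within $1/(100T^2)$, with failure probability below $2^{-4T-4}$. There are at most $2^{3T+3}$ triples $(\ell,z,z')$ of strings of length at most $T$. One random string therefore gives such estimates $\hat\alpha$ for all of them, and we fix it as advice.

Let $\chi$ encode a path $z_0,\dots,z_k=(\theta,u)$, with $k\le T$, together with the labels of its moves. Set $U=0$ unless every move has $q>0$ and $\hat\alpha\ge1/(2T)$ in both directions. Otherwise set

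$$
U=\prod_{i=1}^k\frac{q_{\ell_i}(z_{i-1},z_i)\,\hat\alpha_{\ell_i}(z_{i-1},z_i)}{q_{\ell_i}(z_i,z_{i-1})\,\hat\alpha_{\ell_i}(z_i,z_{i-1})}.
$$

On a path that passes the test, each true $\alpha$ is at least $0.49/T$, and each $\hat\alpha$ has relative error at most $1/(49T)$. By detailed balance, all states on the path have positive probability, and $U$ is within a factor of two of $\bar\pi(\theta,u)/\bar\pi(z_0)$. Every path of open moves passes the test. Therefore

$$
\frac\eta2\,\frac{\bar\pi(\theta)}{\bar\pi(z_0)}\le W(\theta)\le2\,\frac{\bar\pi(\theta)}{\bar\pi(z_0)},
$$

which implies (A.1) for large $n$. ∎

## Appendix B: Hardness at the Second Level

We first record the stability of sign-corrected estimates. Write $\|\mu\|$ for the total absolute mass of a signed measure on a space $\Omega$.

**Proposition B.1.** *Suppose that $\mu(\Omega)\ge\|\mu\|/T>0$ and that $p=\mu(A)/\mu(\Omega)$ lies in $[-1/4,5/4]$. If $\|\nu-\mu\|\le\|\mu\|/(25T)$, then $|\nu(A)/\nu(\Omega)-p|<0.06$.*

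*Proof.* With $e=\nu-\mu$, the difference equals $\{(1-p)e(A)-p\,e(A^c)\}/\nu(\Omega)$. Its modulus is at most $\frac54\cdot\frac1{24}$. ∎

*Proof of Theorem 3.2(a).* Let $\Psi(z_1,\dots,z_a,v)$ be a 3-CNF formula. It is $\Sigma_2^p$-complete to decide whether some choice of $z_1,\dots,z_a$ makes $\Psi$ unsatisfiable in $v$ (Stockmeyer, 1976). Add a new variable $z_0$ as a fourth literal in every clause, so that the formula is always satisfiable when $z_0=1$.

The units of the machine are $x=(z',v,e)\in\{0,1\}^n$. Here $z'$ is a copy of $z=(z_0,\dots,z_a)$, and $e$ holds three slack bits per clause. A clause with literal values $l_1,\dots,l_4$, evaluated at $(z',v)$, contributes

$$
(l_1+l_2+l_3+l_4-1-e_1-e_2-e_3)^2
$$

to an energy $H(x)$. Thus $H$ is quadratic, nonnegative and integer valued. It can be made zero by a choice of $e$ exactly when $(z',v)$ satisfies the formula.

Put $L=4n$ and

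$$
f(x;\theta)=2^{-LH(x)}\exp\Big\{\sum_{i=0}^a\theta_i\big(z_i'-\tfrac12\big)\Big\},\qquad \theta_i=(2z_i-1)L\log2 .
$$

Under the prior the $z_i$ are independent, with odds $2^L$ on $z_0=1$ and even odds on the others. The observations are the all-zero and all-one vectors, so the product of their weights does not depend on $\theta$. The posterior is therefore proportional to $2^{Lz_0}\zeta(z)^{-2}$, where

$$
\zeta(z)=\sum_x2^{-L\{H(x)+\|z-z'\|_1\}}.
$$

If the formula is satisfiable at $z$, then $1\le\zeta(z)\le2^n$. Otherwise $\zeta(z)\le2^{n-L}$.

The total weight of $\{z_0=1\}$ thus lies in $[2^{L-2n},2^{L+n}]$. The weight of $\{z_0=0\}$ is at least $2^{2L-2n}$ if some $z$ makes $\Psi$ unsatisfiable, and at most $2^n$ otherwise. The posterior odds on $z_0=0$ are accordingly at least $2^n$ or at most $2^{-n}$. ∎

*Proof of Theorem 3.2(b).* Apply (F2) with a failure probability so small that, for most random strings, the estimate $\widehat{\mathcal Z}(\theta)$ is accurate for all $\theta$ simultaneously. With this string fixed, $g(\theta)/\widehat{\mathcal Z}(\theta)^N$ is computable in polynomial time with an NP oracle. Apply (F2) again, relative to that oracle, to the sums of this function over the event and over all $\theta$. ∎

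*Proof of Theorem 3.2(c).* Discard all states of cost above $100T^2$. By Markov's inequality, this removes at most a fraction $1/(100T)$ of the absolute mass. Split the remaining states according to the sign of $w$ and the value of $z_0$. Use (F2) to approximate the four resulting sums to relative error $1/(100T)$. By Proposition B.1 and (2.2), this gives the posterior probability in (a) to within $0.31$. Hence $\Sigma_2^p\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and (F3) applies. ∎

## Appendix C: The Spectral Gap

*Proof of Theorem 4.1.* Exactness is (4.3), which also gives $\check\pi(\cdot|\theta)=a(\theta)V\nu_\theta$. Thus $\check\pi(b=1|\theta)\le3\cdot2^{-n}$. The sampler performs an enumeration only when it draws a fresh $b'=1$, which has probability $2^{-n}$. An enumeration uses $O(2^n)$ evaluations, and both cost claims follow.

The replica move is a Metropolis correction of a kernel reversible for $\nu_\theta$. The parameter move is a Metropolis–Hastings step for (4.2), since the reverse proposal undoes the transfer of $\xi$. Both are therefore reversible for $\check\pi$.

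The spectral gap is the infimum of the Dirichlet form divided by the variance. For $h\in L^2(\check\pi)$, let

$$
\bar h(\theta)=\check\pi(h|\theta),\qquad U=\check\pi\{(h-\bar h)^2\},
$$

and let $D_1,D_2$ be the Dirichlet forms of $h$ under the two moves.

The uncorrected replica kernel is a random-scan product chain, so its gap is at least $\gamma/R$. Since $V\ge1$, the corrected kernel has Dirichlet form, given $\theta$, at least $a(\theta)$ times that of the uncorrected kernel. Since $V\le3$, the conditional variance of $h$ is at most $3a(\theta)\operatorname{Var}_{\nu_\theta}(h)$. Averaging over $\theta$ gives

$$
D_1\ge\frac{\gamma U}{3R}.
\tag{C.1}
$$

In a parameter move, $\|\theta_j-\theta_{j'}\|_\infty\le5/(3B)$. The ratio in (4.4), divided by the ideal ratio (1.2), is therefore

$$
\frac{f_j(\xi)}{f_{j'}(\xi)}\cdot\frac{\mathcal Z(\theta')}{\mathcal Z(\theta)}\cdot\frac{V'}V\ \ge\ \frac{e^{-5/3}e^{-1}}3>\frac1{44}.
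$$

Let $\Phi(dz,dz')$ be the equilibrium measure of accepted parameter moves. It is symmetric, and both its marginals are bounded by $\check\pi$. Its projection onto $(\theta,\theta')$ is at least $1/44$ times the corresponding measure for the ideal chain. Writing $\bar h(\theta)-\bar h(\theta')$ as a sum of three differences, through $h(z)$ and $h(z')$, we obtain

$$
\gamma_0\operatorname{Var}(\bar h)\le22\int\{\bar h(\theta)-\bar h(\theta')\}^2\,d\Phi\le66\,(2U+2D_2).
$$

Together with (C.1), this gives

$$
\operatorname{Var}(h)=U+\operatorname{Var}(\bar h)\le\frac{133}{\gamma_0}(U+D_2)\le\frac{798R}{\gamma\gamma_0}\cdot\frac{D_1+D_2}2 .
$$

The last fraction is the Dirichlet form of the sampler. ∎

## Appendix D: Black-Box Lower Bounds

Fix positive functions $\psi_1,\dots,\psi_M$ of $\theta$. For counts $\mathbf m=(m_1,\dots,m_M)$, consider the models in which $m_i$ points other than $y$ have *type* $i$, meaning that $f(x;\cdot)=\psi_i$. All remaining points, including $y$, have type $0$, meaning that $f=1$. The posterior $\pi_{\mathbf m}$ depends only on the counts.

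**Proposition D.1.** *Suppose that a black-box scheme is $T$-efficient for all these models, and that $10^9M^2T^6\le2^n$. Then there are counts $\mathbf m$ and $\mathbf m'$, each with total at most $2^{n-1}$, such that:*

1. *every type is present in $\mathbf m$;*
2. *at most $100nT^2$ of the types $1,\dots,M$ are present in $\mathbf m'$;*
3. *$|\pi_{\mathbf m}(A)-\pi_{\mathbf m'}(A)|<2/3$ for every $A$.*

*Proof.* Put $\delta=1/(100T)$, $Q=100T^2$, $K=100TM+1$ and $X=2^n-1$. We may assume that the scheme never queries $y$ and never repeats a query. A *run* is a pair $(\theta,u)$ together with its sequence of queries and answers. A run determines the value of $w$.

Let $\mu_{\mathbf m}$ be the signed measure on runs obtained by averaging $w$ over all placements of the types with counts $\mathbf m$. After clearing denominators, the conditions (2.2) are linear inequalities in $w$ and $|w|$. They therefore hold for $\mu_{\mathbf m}$.

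Write $(a)_k$ for the falling factorial. A run that sees $k_i$ points of type $i$ is consistent with a fraction

$$
\frac{\prod_{i=0}^M(m_i)_{k_i}}{(X)_k},\qquad m_0=X-\sum_{i\ge1}m_i,\quad k=\sum_{i\ge0}k_i,
$$

of the placements. Define $\nu_{\mathbf m}$ by discarding the runs with $k>Q$ and replacing $(m_0)_{k_0}$ by $(X)_{k_0}$.

Suppose that $m_i\le KQ$ for all $i\ge1$. By the hypothesis on $n$, the total count is at most $2^{n-1}$, and on the retained runs

$$
1\ge\frac{(m_0)_{k_0}}{(X)_{k_0}}\ge1-\frac{MKQ^2}{X-Q}\ge1-\delta .
$$

By Markov's inequality, the discarded runs carry at most a fraction $\delta$ of the absolute mass. Hence

$$
\|\nu_{\mathbf m}-\mu_{\mathbf m}\|\le2.1\,\delta\|\mu_{\mathbf m}\|,\qquad\|\nu_{\mathbf m}\|\le1.1\|\mu_{\mathbf m}\|.
\tag{D.1}
$$

The weight of a run under $\nu_{\mathbf m}$ depends on $\mathbf m$ only through $\prod_{i\ge1}(m_i)_{k_i}$.

For $H\subseteq\{1,\dots,M\}$, give count $KQ$ to the types in $H$ and count $Q$ to the others. Let $G(H)$ be the resulting value of $\|\nu_{\mathbf m}\|$. For $1\le k\le Q$ we have $(Q)_k\ge(Q/e)^k$, and so

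$$
K\le\frac{(KQ)_k}{(Q)_k}\le(eK)^k.
$$

In particular $G(H)\le(eK)^QG(\emptyset)$.

Start with $H=\emptyset$. Suppose that the runs which see a nonzero type outside $H$ carry more than a fraction $\delta$ of $G(H)$. Then some such type is seen by more than a fraction $\delta/M$. Adding it to $H$ multiplies $G$ by at least $1+(K-1)\delta/M=2$. This process must therefore stop, with $|H|\le Q\log_2(eK)\le nQ$.

Let $\mathbf m$ be the final counts, and obtain $\mathbf m'$ by setting the counts outside $H$ to zero. The measure $\nu_{\mathbf m'}$ is the restriction of $\nu_{\mathbf m}$ to the runs that see no nonzero type outside $H$. Thus $\|\nu_{\mathbf m'}-\nu_{\mathbf m}\|\le\delta\|\nu_{\mathbf m}\|$. By (D.1), the measure $\nu_{\mathbf m'}$ is within $4\delta\|\mu\|$ of $\mu$ for both $\mu=\mu_{\mathbf m}$ and $\mu=\mu_{\mathbf m'}$. Proposition B.1 and (2.2) now give

$$
|\pi_{\mathbf m}(A)-\pi_{\mathbf m'}(A)|\le2(0.25+0.06)<2/3. \qquad ∎
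$$

*Proof of Theorem 5.1(a).* Let $M=\min\{h^d,\lfloor2^{n/5}\rfloor\}$, and suppose that $100nT^2<M$. Then $10^9M^2T^6\le2^n$ for $n\ge10$.

Index the types by $M$ points $a$ of $\{1/h,\dots,1\}^d$. Put $\lambda=B/(2d)$ and $\Delta=\lambda/h^2\ge4n$, and define

$$
\log\psi_a(\theta)=\lambda(2a\cdot\theta-|a|^2)=\lambda(|\theta|^2-|\theta-a|^2).
$$

These models satisfy $\|s\|_1\le B$. Give unnormalised prior mass $e^{\lambda|a|^2}$ to each point $a$, and $e^{\Delta/2}$ to the origin.

Since $1\le\mathcal Z(0)\le2^n$, the unnormalised posterior weight of the origin lies in $[2^{-n}e^{\Delta/2},e^{\Delta/2}]$. If type $a$ is present, then $\mathcal Z(a)\ge e^{\lambda|a|^2}$, so the weight of $a$ is at most $1$. If it is absent, then $\mathcal Z(a)\le2^ne^{\lambda|a|^2-\Delta}$, so the weight of $a$ is at least $2^{-n}e^\Delta$.

All types are present in $\mathbf m$, and at least one is absent from $\mathbf m'$. Hence

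$$
\pi_{\mathbf m}(\{0\})\ge1-(4/e^2)^n,\qquad \pi_{\mathbf m'}(\{0\})\le(2/e^2)^n,
$$

contradicting Proposition D.1. ∎

*Proof of Theorem 5.1(b).* Index the types by $v\in\{-1,1\}^d$, with

$$
\log\psi_v(\theta)=50(\theta\cdot v-d/2).
$$

If $T<e^{d/17}$, Proposition D.1 applies for large $d$, and at most $e^{d/8}/2$ types are present in $\mathbf m'$. Let $A=\{\|\theta\|_1\le0.6d\}$. Its prior probability tends to zero, because $\mathbb E|\theta_i|=\sqrt{2/\pi}>0.6$.

Each half-space $\{\theta\cdot v>d/2\}$ has prior probability at most $e^{-d/8}$. Under $\mathbf m'$ we therefore have $\mathcal Z\le2^n$ on a set of prior probability at least $1/2$, while $\mathcal Z\ge2^{n-1}$ everywhere. So $\pi_{\mathbf m'}(A)$ is at most four times the prior probability of $A$, and tends to zero.

Under $\mathbf m$ we have $\mathcal Z\le2^n=32^d$ on the cube $[-\frac12,\frac12]^d$, whose prior probability is at least $3^{-d}$. Outside $A$, the type $v=\operatorname{sign}(\theta)$ gives $\mathcal Z\ge e^{5d}$. Thus $\pi_{\mathbf m}(A^c)\le(96/e^5)^d\to0$, again contradicting Proposition D.1. ∎
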